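\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\e}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\OO}{\mathrm{O}}
\newcommand{\mean}[1]{\left\langle #1\right\rangle}

\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{com}{Comment}[section]

\title{A short proof of the splitting of the modulated elliptic wave into solitons for the modified Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A step of height $c$ evolving under the modified Korteweg--de Vries equation generates a modulated elliptic wave in the sector $-6c^2t<x<4c^2t$. V.~Kotlyarov and A.~Minakov proved that this wave splits into solitons in a strip of logarithmic width behind the leading edge, and they found the phases of these solitons.

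We give a short self-contained proof of their theorem. It rests on three exact identities, which come from Liouville's theorem, Cauchy's theorem and one integration by parts. The proof also gives slightly larger domains of validity and a smaller remainder in the phases.
\end{abstract}

\section{Introduction}

The long-time behavior of solutions of the modified Korteweg--de Vries equation
\begin{equation}\label{mkdv}
q_t+6q^2q_x+q_{xxx}=0
\end{equation}
with step-like data
\begin{equation}\label{ic}
q(x,0)\to 0\quad (x\to+\infty),\qquad q(x,0)\to c>0\quad (x\to-\infty)
\end{equation}
has been studied along two lines, both of which began with the Korteweg--de Vries equation. A.~Gurevich and L.~Pitaevskii \cite{GP} (1973) described the oscillations produced by a step as a modulated periodic wave. E.~Khruslov \cite{Kh} (1976) showed that the front of the solution is a train of so-called asymptotic solitons.

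For the problem (\ref{mkdv}), (\ref{ic}) the asymptotic solitons were found by E.~Khruslov and V.~Kotlyarov \cite{KK} (1989). The modulated wave was obtained by V.~Kotlyarov and A.~Minakov \cite{KM10} (2010). On rays $\xi=x/(12t)\in(-c^2/2,\,c^2/3)$ the leading term of the solution is
\begin{equation}\label{qell}
q_{ell}(x,t)=\sqrt{c^2-d^2}\;
\frac{\Theta(\pi\ii+\ii tB+\ii\Delta\,|\,\tau)}{\Theta(\ii tB+\ii\Delta\,|\,\tau)},
\end{equation}
where $d,B,\Delta,\tau$ are functions of $\xi$ recalled in section~\ref{prelim}.

To compare the two descriptions one needs the behavior of (\ref{qell}) near the edge $x=4c^2t$, where the theta function degenerates. This is the subject of the main theorem of Kotlyarov and Minakov \cite[Theorem 1.2]{KM15}, which we prove in the following form.

\begin{teor}\label{main}
Put $v=1-\dfrac{x}{4c^2t}$ and $\ell=\ln\dfrac1v$. Let $h^*$ be the constant in (\ref{sing}), and let $\alpha_n(x,t)$ be the functions defined in (\ref{defalpha}). Fix an integer $N\geq1$. As $t\to\infty$, the following statements hold.

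\medskip\noindent
\textbf{A)} Uniformly for
$4c^2t-\dfrac{2N+\frac12}{2c}\ln t\leq x\leq 4c^2t-\dfrac{1}{4c}\ln t$,
\begin{equation}\label{train}
q_{ell}(x,t)=\sum_{n=1}^N
\frac{2c}{\cosh\left(2c(x-4c^2t)+\left(2n-\frac12\right)\ln t-\alpha_n(x,t)\right)}
+\OO\left(t^{-1}\right).
\end{equation}

\noindent
\textbf{B)} Uniformly for $4c^2t-\dfrac{1}{2c}\ln t\leq x<4c^2t$,
\[
q_{ell}(x,t)=\OO\left(t^{-1/2}\right).
\]

\noindent
\textbf{C)} For fixed $n$ and $\gamma>0$, uniformly for $4c^2t-\gamma\ln t\leq x<4c^2t$,
\begin{equation}\label{alpha}
\alpha_n(x,t)=-\left(2n-\frac12\right)\ln\frac{\ell}{vt}-\frac{8c^3tv}{\ell}
-\left(6n-\frac72\right)\ln2-2\ln|h^*|+\OO\left(\frac{\ln\ell}{\ell}\right).
\end{equation}
If $0<\delta<\gamma$, then $\alpha_n$ is bounded for $4c^2t-\gamma\ln t\leq x\leq 4c^2t-\delta\ln t$.
\end{teor}

\begin{com}
The functions $\alpha_n$ are the same as in \cite{KM15}. There, both ends of the interval in A) and the left end of the interval in B) are moved inwards by $\frac{\varepsilon}{2c}\ln t$ with $\varepsilon>0$, and the remainder in (\ref{alpha}) is $\OO(\ell^{-1}\ln^2\ell)$. Thus Theorem~\ref{main} contains the original statement.
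\end{com}

The proof in \cite{KM15} applies Poisson summation and estimates the resulting quotient of series interval by interval. It then expands five elliptic integrals, with the help of a theta-constant identity from \cite{KM10}, and inverts the modulation equation by means of the Lambert function. M.~Bertola and A.~Minakov \cite{BM} later described the solution itself in the transition zone; for the parameters of the elliptic wave they refer to the expansions of \cite{KM15}.

We replace these computations by three identities.
\begin{enumerate}
\item The quotient in (\ref{qell}) is exactly an infinite train of equally spaced solitons. Parts A) and B) become a single bound for two geometric tails.
\item The spacing of the train is the mean value of $\ln\frac{1+y}{1-y}$ over the rescaled spectral band. Up to a constant and a small error, $\ln(a_+a_-)$ in the definition of $\Delta$ is half of the same logarithm. So one formula gives both $\tau$ and $\Delta$.
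\item One polynomial identity, integrated over the gap and over the band, gives the modulation equation and $B$.
\end{enumerate}

These identities have classical origins, and our contribution is the way they are combined. The first is a form of the series for the Jacobi function $\mathrm{dn}$; the reading of such series as sums of solitons goes back to M.~Toda \cite{Toda}, J.~Boyd \cite{Boyd} and G.~Whitham \cite{Wh}. The second is a classical logarithmic integral, and its consequence for the spacing is the first term of the usual series for the nome. The third leads to the Gurevich--Pitaevskii form of the modulation equation. That form was matched with the system (\ref{dmu}) below by I.~Egorova, Z.~Gladka and G.~Teschl \cite{EGT}; for equation (\ref{mkdv}) see also T.~Grava and A.~Minakov \cite{GM}. We prove all three identities. Apart from elementary analysis, the only fact that we quote is the location of the zeros of $\Theta$.

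Section~\ref{prelim} contains the definitions. In section~\ref{proof} we state the identities as lemmas and deduce Theorem~\ref{main}. In section~\ref{matching} we recover from it the comparison with the asymptotic solitons. The lemmas are proved in the Appendix.

\section{Preliminaries}\label{prelim}

Let $a^{-1}(k)$ be the transmission coefficient of the initial function, and let the subscripts $+$ and $-$ denote boundary values on the imaginary axis from the right and from the left. We work in the setting of \cite{KM15}, of which only the following is needed. The values $a_\pm$ are continuous and nonzero on $(0,\ii c)$, the symmetry $\overline{a(-\bar k)}=a(k)$ holds, and
\begin{equation}\label{sing}
a(k)=\frac{h^*}{2}\left(\frac{2\ii c}{k-\ii c}\right)^{1/4}
\left(1+\OO\left(|k-\ii c|^{1/2}\right)\right),\quad k\to\ii c,
\qquad h^*\in\mathbb{R}\setminus\{0\}.
\end{equation}
By the symmetry, $a_+a_-=|a_+|^2>0$ on $(0,\ii c)$.

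\medskip
$\bullet$ \textbf{The theta function.} For $\tau<0$ put
$\Theta(\zeta|\tau)=\sum_{j\in\mathbb{Z}}\e^{\tau j^2/2+\zeta j}$.
This entire function is even and $2\pi\ii$-periodic, and
\begin{equation}\label{shift}
\Theta(\zeta+\tau|\tau)=\e^{-\zeta-\tau/2}\,\Theta(\zeta|\tau).
\end{equation}
Its zeros are simple and form the set $\pi\ii+\tau/2+2\pi\ii\mathbb{Z}+\tau\mathbb{Z}$ \cite[\S21.12]{WW}.

\medskip
$\bullet$ \textbf{The parameters $d$ and $\mu$.} The numbers $d\in(0,c)$ and $\mu>0$ are determined by
\begin{equation}\label{dmu}
\int_0^1(\mu^2-\lambda^2d^2)\sqrt{\frac{1-\lambda^2}{c^2-\lambda^2d^2}}\dd\lambda=0,
\qquad \mu^2+\frac{d^2}{2}=\frac{c^2}{2}+\xi .
\end{equation}
The first equation says that $\mu^2/d^2$ is a weighted mean of $\lambda^2$. This mean grows with $d$, because the ratio of the weights for a larger and a smaller $d$ increases with $\lambda$. Hence $\mu^2+d^2/2$ increases continuously from $0$ to $5c^2/6$, and (\ref{dmu}) has exactly one solution for each $\xi\in(-c^2/2,\,c^2/3)$.

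\medskip
$\bullet$ \textbf{The functions $B$, $\tau$, $\Delta$.} Let $\w(k)=\sqrt{(k^2+c^2)(k^2+d^2)}$, with cuts $\pm[\ii d,\ii c]$ and $\w(0)=cd$, and let $\Omega=\int_0^{\ii d}\mathrm{d}k/\w$. Then
\[
B=24\int_{\ii d}^{\ii c}\frac{(k^2+\mu^2)(k^2+d^2)}{\w_+}\dd k,\qquad
\tau=-\frac{\pi\ii}{\Omega}\int_{\ii d}^{\ii c}\frac{\mathrm{d}k}{\w_+},\qquad
\Delta=\frac{1}{\ii\Omega}\int_{\ii d}^{\ii c}\frac{\ln(a_+a_-)}{\w_+}\dd k .
\]

\medskip
$\bullet$ \textbf{Real form.} Put
\[
\kappa=\frac dc,\qquad m=1-\kappa^2,\qquad \nu=\frac{\mu^2}{c^2},\qquad
P(y)=(1-y^2)(\kappa^2-y^2),\qquad \rho=\sqrt{|P|},
\]
\[
K=\int_0^\kappa\frac{\mathrm{d}y}{\rho},\qquad
K'=\int_\kappa^1\frac{\mathrm{d}y}{\rho},\qquad
L=\frac{\pi K}{K'},\qquad
\mean{F}=\frac1{K'}\int_\kappa^1F(y)\frac{\mathrm{d}y}{\rho}.
\]
For $k=\ii cy$ we have $\w=c^2\rho$ on the gap $0<y<\kappa$, and $\w_+=\ii c^2\rho$ on the band $\kappa<y<1$. Therefore
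\begin{equation}\label{real}
\tau=-\frac{\pi^2}{L},\qquad
B=24c^3K'\mean{(y^2-\nu)(y^2-\kappa^2)},\qquad
\frac{L\Delta}{\pi}=-\mean{\ln|a_+(\ii cy)|^2}.
\end{equation}
The substitution $y^2=1-m\sin^2\varphi$, $0<\varphi<\pi/2$, turns the measure $\mathrm{d}y/\rho$ on the band into $\mathrm{d}\varphi/y$. Since $0\leq1-y\leq m$ there, as $m\to0$ we have
\begin{equation}\label{unif}
K'=\frac\pi2+\OO(m),\qquad
\mean{F}=\frac2\pi\int_0^{\pi/2}F\cdot(1+\OO(m))\dd\varphi .
\end{equation}

\section{Proof of Theorem \ref{main}}\label{proof}

We use three lemmas, which are proved in the Appendix.

\begin{lem}\label{lem1}
Let $L>0$, $\tau=-\pi^2/L$ and $S(z)=\displaystyle\sum_{n\in\mathbb{Z}}\frac{1}{\cosh L(2n-1-z)}$. Then
\[
\frac{\Theta(\pi\ii+\pi\ii z|\tau)}{\Theta(\pi\ii z|\tau)}=\frac{S(z)}{S(1/2)}.
\]
\end{lem}

\begin{lem}\label{lem2}
We have $L=\mean{\ln\dfrac{1+y}{1-y}}$. Consequently, as $m\to0$,
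\begin{equation}\label{LDelta}
L=\ln\frac{16}{m}+\OO(m),\qquad
-\frac{L\Delta}{\pi}=\frac L2+2\ln\frac{|h^*|}{2}+\OO\left(\sqrt m\right).
\end{equation}
\end{lem}

\begin{lem}\label{lem3}
We have $m<2v$. As $v\to0$,
\begin{equation}\label{vB}
\frac{2v}{m}=(L+1)(1+\OO(v)),\qquad
\frac{LB}{\pi}=8c^3v-4c^3m+\OO(v^2).
\end{equation}
\end{lem}

Lemma~\ref{lem1} with $z=(tB+\Delta)/\pi$ turns (\ref{qell}) into the exact formula
\begin{equation}\label{exact}
q_{ell}=\frac{c\sqrt m}{S(1/2)}\sum_{n\in\mathbb{Z}}\frac1{\cosh\Phi_n},\qquad
\Phi_n=(2n-1)L-\frac{tLB}{\pi}-\frac{L\Delta}{\pi}.
\end{equation}
Put $X=2c(4c^2t-x)=8c^3tv$, and define $\alpha_n(x,t)$ by
\begin{equation}\label{defalpha}
\Phi_n=-X+\left(2n-\tfrac12\right)\ln t-\alpha_n .
\end{equation}
Fix $\gamma>0$. All estimates below are uniform in the strip $0<4c^2t-x\leq\gamma\ln t$ as $t\to\infty$. In this strip $tv=\OO(\ln t)$, so $v\to0$, $m\to0$ and $\ell\geq\frac12\ln t$. In particular, $tv/\ell=\OO(1)$.

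\medskip
\textbf{The size of $m$ and $L$.} Take logarithms in the first formula of (\ref{vB}) and use (\ref{LDelta}). This gives $L=\ell+\ln L+\OO(1)$, whence $L=\ell+\OO(\ln\ell)$. The same two formulas now yield
\begin{equation}\label{mL}
m=\frac{2v}{\ell}\left(1+\OO\left(\frac{\ln\ell}{\ell}\right)\right),\qquad
L=\ln\frac{8\ell}{v}+\OO\left(\frac{\ln\ell}{\ell}\right).
\end{equation}
Since $tv/\ell=\OO(1)$, it follows that
\begin{equation}\label{size}
m=\OO(t^{-1}),\qquad L\geq\ln t-\OO(1).
\end{equation}

\medskip
\textbf{The phases.} Inserting the second formulas of (\ref{LDelta}) and (\ref{vB}) into (\ref{exact}), we get
\begin{equation}\label{phase}
\Phi_n=-X+\left(2n-\tfrac12\right)L+4c^3tm+2\ln\frac{|h^*|}{2}+\OO\left(tv^2+\sqrt m\right).
\end{equation}
The remainder is $\OO(v\ell+\sqrt v)=\OO(1/\ell)$. By (\ref{defalpha}) and (\ref{mL}),
\[
\alpha_n=-\left(2n-\tfrac12\right)\ln\frac{8\ell}{vt}-\frac{8c^3tv}{\ell}-2\ln\frac{|h^*|}{2}
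+\OO\left(\frac{\ln\ell}{\ell}\right).
\]
This is (\ref{alpha}), because $(2n-\frac12)\ln8-2\ln2=(6n-\frac72)\ln2$. If also $4c^2t-x\geq\delta\ln t$, then $\ell\leq\ln t$ for large $t$, so $tv/\ell\geq\delta/(4c^2)$. Thus $tv/\ell$ stays between two positive constants, and $\alpha_n$ is bounded. Part C) is proved.

\medskip
\textbf{The amplitude and the tails.} By (\ref{LDelta}),
\[
S(1/2)=\sum_{j\geq0}\frac1{\cosh\left(j+\frac12\right)L}
=2\e^{-L/2}\left(1+\OO(\e^{-L})\right)=\frac{\sqrt m}{2}\,(1+\OO(m)).
\]
So the factor in front of the sum in (\ref{exact}) is $2c+\OO(t^{-1})$.

Let $N\geq0$ be fixed. Since $\Phi_{n+1}-\Phi_n=2L$ and $1/\cosh s\leq2\e^{\pm s}$ for all real $s$, the terms of the sum with $n\leq0$ or $n>N$ add up to at most
\[
\frac{2\left(\e^{\Phi_0}+\e^{-\Phi_{N+1}}\right)}{1-\e^{-2L}}.
\]
By (\ref{phase}) and (\ref{size}),
\[
\Phi_0\leq-X-\tfrac12\ln t+\OO(1),\qquad
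\Phi_{N+1}\geq-X+\left(2N+\tfrac32\right)\ln t-\OO(1).
\]
Hence, throughout the strip,
\begin{equation}\label{final}
q_{ell}=\sum_{n=1}^N\frac{2c}{\cosh\Phi_n}
+\OO\left(t^{-1}+t^{-1/2}\e^{-X}+t^{-2N-3/2}\e^{X}\right).
\end{equation}
In A) we have $\frac12\ln t\leq X\leq(2N+\frac12)\ln t$, and the remainder is $\OO(t^{-1})$. In B) we have $0<X\leq\ln t$, and (\ref{final}) with $N=0$ gives $q_{ell}=\OO(t^{-1/2})$. The theorem is proved. \qed

\section{Matching}\label{matching}

We recall how Theorem~\ref{main} leads to the comparison made in \cite{KM15}. The asymptotic solitons of \cite{KK} have the form of the terms in (\ref{train}), with $\alpha_n$ replaced by the constants (see \cite{KM15,BM})
\[
\tilde\alpha_n=\ln\frac{2\,\Gamma(n)\Gamma(n+\frac12)}{\pi (h^*)^2(32c^3)^{s}}
=\ln\frac{2^{3/2}\,\Gamma(s+\frac12)}{\sqrt\pi\,(h^*)^2(64c^3)^{s}},\qquad s=2n-\tfrac12 .
\]
Fix $n$. At the peak of the $n$th soliton of either train we have $X=s\ln t+\OO(1)$, so $8c^3tv/\ell=s+\OO(\ln\ln t/\ln t)$. There (\ref{alpha}) gives
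\[
\alpha_n-\tilde\alpha_n=g(s)+\OO\left(\frac{\ln\ln t}{\ln t}\right),\qquad
g(s)=\ln\frac{\sqrt{2\pi}\,(s/\e)^s}{\Gamma(s+\frac12)} .
\]
By Stirling's formula, $g(s)=\OO(1/s)$. The function $\psi=\Gamma'/\Gamma$ is strictly concave, so
\[
g'(s)=\int_s^{s+1}\psi(r)\dd r-\psi\left(s+\tfrac12\right)<0,
\]
and therefore $g(s)>0$. Thus the limiting phases of the two trains differ for every $n$, and the difference is $\OO(1/n)$.

\section{Appendix}

\subsection{Proof of Lemma \ref{lem1}}

Denote the theta quotient by $R(z)$. Both $R$ and $S$ are meromorphic and have period $2$. Both change sign under $z\mapsto z+\pi\ii/L$; for $R$ this follows from (\ref{shift}). Modulo these two shifts, $S$ has a single pole, which is simple and lies at $z_0=1+\pi\ii/(2L)$. The denominator of $R$ has a single zero, which is simple and lies at the same point.

Choose a constant $C$ so that $R-CS$ is regular at $z_0$. Then $R-CS$ is entire and bounded, hence constant. It changes sign under the second shift, so it is zero. Finally, $\Theta$ is even and $2\pi\ii$-periodic, so $\Theta(3\pi\ii/2|\tau)=\Theta(\pi\ii/2|\tau)$. Thus $R(1/2)=1$ and $C=1/S(1/2)$. \qed

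\subsection{Proof of Lemma \ref{lem2}}

In the upper half-plane consider
\[
G(y)=\frac{1}{\sqrt{P(y)}}\,\log\frac{y-1}{y+1},
\]
with the principal logarithm and with $\sqrt P>0$ on $(-\kappa,\kappa)$. This function is holomorphic, is $\OO(|y|^{-3})$ at infinity, and has integrable singularities at $\pm\kappa$ and $\pm1$. By Cauchy's theorem its integral over the real axis vanishes.

For $|y|>1$ the boundary values of $G$ are real. For $|y|<1$ the logarithm equals $\ln\frac{1-y}{1+y}+\pi\ii$. The factor $1/\sqrt P$ equals $1/\rho$ for $|y|<\kappa$, and $\ii\operatorname{sgn}(y)/\rho$ for $\kappa<|y|<1$. So the imaginary part of the integral gives
\[
2\pi K-2\int_\kappa^1\ln\frac{1+y}{1-y}\,\frac{\mathrm{d}y}{\rho}=0,
\]
which is the required identity.

On the band, $\dfrac{1+y}{1-y}=\dfrac{(1+y)^2}{m\sin^2\varphi}$. Using (\ref{unif}) and $\int_0^{\pi/2}\ln\sin\varphi\dd\varphi=-\frac\pi2\ln2$, we get
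\[
L=\ln\frac4m-2\mean{\ln\sin\varphi}+\OO(m)=\ln\frac{16}{m}+\OO(m).
\]
By (\ref{sing}), uniformly on the band,
\[
\ln|a_+(\ii cy)|^2=\frac12\ln\frac{1+y}{1-y}+2\ln\frac{|h^*|}{2}+\OO\left(\sqrt m\right).
\]
Taking the mean and using (\ref{real}), we obtain the second formula in (\ref{LDelta}). \qed

\subsection{Proof of Lemma \ref{lem3}}

Put $u=v-m/2$. Since $v=1-3\xi/c^2$, the second equation in (\ref{dmu}) reads $3\nu=1+m-u$. Comparing coefficients, we find
\begin{equation}\label{poly}
3(y^2-\nu)(y^2-\kappa^2)=\left(P+\tfrac12yP'\right)+\kappa^2m+u(y^2-\kappa^2),
\end{equation}
where $P+\frac12yP'=3y^4-2(1+\kappa^2)y^2+\kappa^2$. On the gap and on the band, $(P+\frac12yP')/\rho=\pm(y\rho)'$. The integrals of this term over both intervals vanish, because $y\rho=0$ at $y=0,\kappa,1$.

Divide (\ref{poly}) by $\rho$ and integrate over the gap. The left side gives zero, by the first equation in (\ref{dmu}) with $y=\kappa\lambda$. Hence
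\[
uJ=\kappa^2mK,\qquad J=\int_0^\kappa\sqrt{1-\frac{m}{1-y^2}}\dd y .
\]
In particular $u>0$, that is, $m<2v$. On the gap the integrand of $J$ lies between $1-\frac{m}{1-y^2}\geq1-\frac m\rho$ and $1$, so $\kappa-mK\leq J\leq\kappa$. Thus $mK\leq v/\kappa$ and $J=1+\OO(v)$ as $v\to0$. Since $K=LK'/\pi$, formula (\ref{unif}) gives
\begin{equation}\label{u}
2u=mL\,(1+\OO(v)).
\end{equation}
This proves the first formula in (\ref{vB}).

Now divide (\ref{poly}) by $\rho$ and integrate over the band, where $0\leq y^2-\kappa^2\leq m$. By (\ref{real}) and (\ref{unif}),
\[
B=8c^3K'\left(\kappa^2m+u\mean{y^2-\kappa^2}\right)=4\pi c^3m\,(1+\OO(v)).
\]
Together with (\ref{u}) this yields $LB/\pi=8c^3u\,(1+\OO(v))=8c^3v-4c^3m+\OO(v^2)$. \qed

\end{document}
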